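\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumitem,hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Eg}[Thm]{Example}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title{Short proofs of well-posedness and strong convergence for time-dependent radial Dunkl processes with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Do, Ngo and Taguchi on radial Dunkl processes with multiplicative noise. One pathwise inequality yields both the absence of collisions and the negative moments. The $\theta$-Euler--Maruyama scheme and its truncated version are then handled by a single argument, which compares them with the exact solution translated into the Weyl chamber by the square root of the step size. The shorter argument also proves more. Both schemes converge with order $1/2$ in every $L^q$ as soon as the repulsion parameter $p_*$ is positive, whereas the earlier $L^2$ results require $p_*>6$ and $p_*>8$.
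\end{abstract}

\section{Introduction}

This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\rd X(t)=\sigma(t,X(t))\rd B(t)+b(t,X(t))\rd t
+\sum_{\alpha\in R_+}\frac{k(t,\alpha)}{\ip{\alpha}{X(t)}}\,\alpha\rd t,
\qquad X(0)=\xi\in\bW,\quad t\in[0,T].
\end{equation}
Here $R_+$ is a positive root system in $\bR^d$ with fundamental Weyl chamber $\bW$, and $B$ is a Brownian motion in $\bR^r$. The coefficients $b$ and $\sigma$ are Lipschitz in space, and $k$ is positive. Bessel processes, Dyson's Brownian motions and square roots of Wishart eigenvalue processes are all of this form.

For the existence theory of such systems we refer to \cite{RS,CL,De,GM}, and for a recent general treatment to \cite{Ma}. Drift-implicit schemes were analysed in dimension one in \cite{DNS,Al,HJN}. Ngo and Taguchi extended them to particle systems \cite{NT20} and to radial Dunkl processes with additive noise \cite{NT24}.

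The closest work is that of Do, Ngo and Taguchi \cite{DNT}, who treat \eqref{SDE} itself. They prove strong well-posedness, bound the negative moments, and deduce the order $1/2$ for two $\theta$-schemes. Their hypotheses involve a parameter $p_*$ that compares the repulsion with the noise. It equals $2k-1$ when $\sigma$ is the identity and $k$ is constant. We reprove every theorem of \cite{DNT}, as follows.

\begin{center}
\small
\begin{tabular}{l|l|l}
 & in \cite{DNT} & here\\ \hline
well-posedness & Thm.~2.2: $p_*\ge0$ & Thm.~\ref{Thm_exist}: $p_*\ge0$\\
$\bE[\sup_t\ip{\alpha}{X(t)}^{-p}]<\infty$ & Thm.~2.7: $p<p_*-2$ & Thm.~\ref{Thm_neg}: $p<p_*$\\
general $\theta$-scheme & Thm.~3.2: $L^2$, $\theta<1/2$ & Thm.~\ref{Thm_stab}: all $L^q$, $\theta\le1/2$\\
order $1/2$, $\theta$-scheme & Thm.~4.1: $L^2$, $p_*>6$ & Thm.~\ref{Thm_main}: all $L^q$, $p_*>0$\\
order $1/2$, truncated scheme & Thm.~4.2: $L^2$, $p_*>8$ & Thm.~\ref{Thm_main}: all $L^q$, $p_*>0$\\
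exit probability $O(n^{-\gamma})$ & Thm.~4.5: $p_*>8$, $\gamma<1-2/p_*$ & Thm.~\ref{Thm_exit}: $p_*>0$, $\gamma<p_*/2$
\end{tabular}
\end{center}

The main simplification is to compare a scheme of step $h$ with $X+\sqrt h\,v$, for a fixed $v\in\bW$, instead of with $X$. Along this path the truncation is never active, so the two schemes have the same local error. This removes the comparison with a truncated SDE, the exit time estimate and the splitting into good and bad events, all of which \cite{DNT} needs for the second scheme. The translation also bounds the local error by an inverse square of $\ip{\alpha}{X(t)}$, which is why $p_*>0$ suffices. We have not seen this device elsewhere, although projections away from the boundary are used in \cite{CJM}.

There are two further savings. First, It\^o's formula is applied to only one singular function, and only once, while the time regularity of $X$ is obtained without negative moments. Second, the maximal error is estimated in a single Gronwall argument.

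Several ingredients come from earlier work. The logarithmic Lyapunov function is classical (see \cite{RS} and \cite[Lemma 4.3.3]{AGZ}), and we use it in Khasminskii's test. Dominating a negative power of $\prod_\alpha\ip{\alpha}{X}$ by an exponential martingale is the idea of \cite{DNT}. We use a smaller power and add a maximal inequality. Absorbing the implicit term into the error is standard for $\theta$-methods \cite{HMS,WWD,DNT}. Bounding the global error by the sum of the absolute local errors appears in \cite{DNS} for scalar additive noise. The time regularity of Bessel processes in every $L^q$ is studied in \cite{HJN}.

Section~\ref{Sec_2} constructs the solution and bounds its moments. Section~\ref{Sec_3} proves a stability estimate for $\theta$-schemes with monotone drift, and Section~\ref{Sec_4} applies it to \eqref{SDE}.

\subsection*{Notations}
We write $|\cdot|$ for the Euclidean and Frobenius norms, $\|\cdot\|_{\rm op}$ for the operator norm, and $\|\cdot\|_q$ for the norm of $L^q(\bP)$. The filtration $(\sF_t)$ satisfies the usual conditions, $B$ is an $(\sF_t)$-Brownian motion, and $\inf\emptyset=\infty$. The letter $C$ denotes a finite constant that may change from line to line. It may depend on the data of the equation and on the exponents under consideration, but not on times, localizations or discretization parameters.

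We abbreviate Burkholder--Davis--Gundy to BDG. The inequality we use says that $\|\sup|M|\|_a\le C_a\|[M]^{1/2}\|_a$ for $a\ge1$, where $M$ is a martingale started at zero, in discrete or continuous time, and $[M]$ is its total quadratic variation.

\section{The particle system}\label{Sec_2}

\subsection{Root systems and a harmonic polynomial}
Let $R\subset\bR^d\setminus\{0\}$ be a reduced root system. Thus $R$ is finite, it is invariant under the reflection in each hyperplane $\alpha^\perp$ with $\alpha\in R$, and $R\cap\bR\alpha=\{\pm\alpha\}$. Fix a positive subsystem $R_+$ with $N$ elements, and let $\bW=\{x:\ip{\alpha}{x}>0\text{ for all }\alpha\in R_+\}$. Sums and products over $\alpha$ or $\beta$ run over $R_+$. For $x\in\bW$, put
\[
\Lambda(x)=-\sum_\alpha\log\ip{\alpha}{x},\qquad
U(x)=\Delta\Lambda(x)=\sum_\alpha\frac{|\alpha|^2}{\ip{\alpha}{x}^2}.
\]
We need one classical fact: the polynomial $e^{-\Lambda(x)}=\prod_\alpha\ip{\alpha}{x}$ is harmonic \cite[Theorem 6.2.6]{DX}. Since $\Delta e^{-\Lambda}=e^{-\Lambda}(|\nabla\Lambda|^2-\Delta\Lambda)$, this means that
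\begin{equation}\label{harm}
|\nabla\Lambda|^2=U\quad\text{on }\bW.
\end{equation}

\subsection{Existence and uniqueness}
Let $b:[0,T]\times\bR^d\to\bR^d$, $\sigma:[0,T]\times\bR^d\to\bR^{d\times r}$ and $k:[0,T]\times R_+\to(0,\infty)$ be measurable. Define
\[
f(t,x)=\sum_\alpha\frac{k(t,\alpha)}{\ip{\alpha}{x}}\,\alpha,\qquad
Q(t,x)=\sum_\alpha\frac{k(t,\alpha)|\alpha|^2}{\ip{\alpha}{x}^2},\qquad
\overline\sigma(t)=\sup_{x\in\bR^d}\|\sigma(t,x)\|_{\rm op}.
\]

\begin{Ass}\label{Ass_1}
\begin{enumerate}[label=(\roman*)]
\item $b$ is Lipschitz in $x$, uniformly in $t$, and $b(\cdot,0)$ is bounded.
\item $\sigma$ is Lipschitz in $x$, uniformly in $t$.
\item $k$ is bounded, and $p_*\in[0,\infty)$ is a number such that $(1+p_*)\overline\sigma(t)^2\le2k(t,\alpha)$ for all $t$ and $\alpha$.
\item There is an integrable $K:[0,T]\to[0,\infty)$ such that $-\ip{\alpha}{b(t,x)}\le K(t)\ip{\alpha}{x}$ for all $t$, $\alpha$ and $x\in\bW$.
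\item For all $t$ and $x\in\bW$,
\[
\sum_{\alpha,\beta}\frac{k(t,\beta)\ip{\alpha}{\beta}}{\ip{\alpha}{x}\ip{\beta}{x}}=Q(t,x),
\qquad\text{that is,}\qquad \ip{\nabla\Lambda(x)}{f(t,x)}=-Q(t,x).
\]
\end{enumerate}
\end{Ass}

This is Assumption 2.1 of \cite{DNT}, except that $\sigma$ is measured there by its largest diagonal entry in absolute value when it is diagonal, and by its Frobenius norm otherwise. Both quantities dominate the operator norm, so the value of $p_*$ used in \cite{DNT} is admissible in (iii). Note that (iii) makes $\sigma$ bounded.

\begin{Thm}\label{Thm_exist}
Let Assumption~\ref{Ass_1} hold. Then \eqref{SDE} has a pathwise unique strong solution $X$ with values in $\bW$. For every $q\ge2$ and $s,t\in[0,T]$,
\begin{equation}\label{mom}
\Big\|\sup_{u\le T}|X(u)|\Big\|_q\le C,\qquad \|X(t)-X(s)\|_q\le C|t-s|^{1/2}.
\end{equation}
\end{Thm}

\begin{Eg}
Let $\sigma$ be the identity, $b=0$, and $k\ge1/2$ a constant. Then (v) is \eqref{harm}, and we may take $p_*=2k-1$. The choices $R_+=\{1\}$ and $R_+=\{e_i-e_j:i<j\}$ give the Bessel process and Dyson's Brownian motion. For these, Theorem~\ref{Thm_main} below needs $k>1/2$, while the conditions $p_*>6$ and $p_*>8$ read $k>7/2$ and $k>9/2$.
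\end{Eg}

\subsection{Proof of Theorem \ref{Thm_exist}}
The following lemma contains all the It\^o calculus that we need.

\begin{Lem}\label{Lem}
Let Assumption~\ref{Ass_1} hold. Suppose that $X$ solves \eqref{SDE} up to a stopping time $\tau$ and stays in a fixed compact subset of $\bW$ until then. The following hold with constants that depend neither on $\tau$ nor on the compact set.
\begin{enumerate}[label=(\alph*)]
\item The stopped process $X(\cdot\wedge\tau)$ satisfies \eqref{mom}.
\item For $t\le\tau\wedge T$,
\begin{equation}\label{key}
\Lambda(X(t))+p_*A(t)\le C+M(t),\qquad \langle M\rangle(t)\le2A(t),
\end{equation}
where
\[
A(t)=\frac1{1+p_*}\int_0^tQ(s,X(s))\rd s,\qquad
M(t)=\int_0^t\ip{\nabla\Lambda(X(s))}{\sigma(s,X(s))\rd B(s)}.
\]
\end{enumerate}
\end{Lem}

\begin{proof}
(a) For $x,y\in\bW$ we have $\ip{x-y}{f(t,x)}=\sum_\alpha k(t,\alpha)(1-\ip{\alpha}{y}/\ip{\alpha}{x})\le C$. Fix $s$, and let $I(t)=X(t\wedge\tau)-X(s\wedge\tau)$ for $t\ge s$. Since $b$ has linear growth and $\sigma$ is bounded, It\^o's formula gives
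\[
|I(t)|^2\le C\int_s^t\big(1+|X(s\wedge\tau)|^2+|I(u)|^2\big)\rd u
+2\int_{s\wedge\tau}^{t\wedge\tau}\ip{I(u)}{\sigma(u,X(u))\rd B(u)}.
\]
The function $\varphi(t)=\|\sup_{s\le u\le t}|I(u)|\|_q^2$ is bounded. Taking suprema and $L^{q/2}$ norms, and using BDG, we get
\[
\varphi(t)\le C(t-s)\big(1+\|X(s\wedge\tau)\|_q^2\big)+C\int_s^t\varphi(u)\rd u+C\sqrt{(t-s)\varphi(t)}.
\]
The last term is at most $\varphi(t)/2+C(t-s)$. Gronwall's inequality therefore gives $\varphi(t)\le C(t-s)(1+\|X(s\wedge\tau)\|_q^2)$. The case $s=0$ is the first bound in \eqref{mom}, and the second bound then follows.

(b) By (iv), $\ip{\nabla\Lambda}{b}\le NK$. By (v), $\ip{\nabla\Lambda}{f}=-Q$. By (iii) and \eqref{harm}, both
\[
\operatorname{tr}(\sigma\sigma^\top\nabla^2\Lambda)=\sum_\alpha\frac{|\sigma^\top\alpha|^2}{\ip{\alpha}{x}^2}
\qquad\text{and}\qquad|\sigma^\top\nabla\Lambda|^2
\]
are at most $\overline\sigma^2U\le2Q/(1+p_*)$. Hence $\langle M\rangle\le2A$, and the drift of $\Lambda(X)$ is at most $NK-Q+Q/(1+p_*)=NK-p_*Q/(1+p_*)$.
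\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_exist}]
The function $\Psi(x)=|x|^2+\Lambda(x)$ is bounded below on $\bW$, and it tends to $+\infty$ at infinity and at $\partial\bW$. Its sublevel sets are therefore compact in $\bW$. For an integer $m>\Psi(\xi)$, multiply $f$ by a Lipschitz function with compact support in $\bW$ that equals $1$ on $\{\Psi\le m\}$. The resulting SDE has globally Lipschitz coefficients, so it has a unique strong solution $X_m$. Let $\tau_m$ be the first time in $[0,T]$ at which $X_m$ leaves $\{\Psi<m\}$. By local uniqueness for Lipschitz equations, $X_{m+1}=X_m$ up to $\tau_m$, and so $\tau_m\le\tau_{m+1}$.

Lemma~\ref{Lem} applies to $(X_m,\tau_m)$, and the stopped process $M$ is a martingale. Thus $\bE[\Psi(X_m(T\wedge\tau_m))]\le C$. As $\Psi$ is bounded below, $m\,\bP(\tau_m\le T)\le C$. Almost surely, then, $\tau_m=\infty$ for all large $m$, and $X=\lim_mX_m$ is a $\bW$-valued strong solution. Any other $\bW$-valued solution agrees with $X_m$ until it leaves $\{\Psi<m\}$. By continuity of its paths it never does so when $m$ is large, so it equals $X$. Finally, \eqref{mom} follows from Lemma~\ref{Lem}(a) and Fatou's lemma.
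\end{proof}

Since $\tau_m=\infty$ eventually, \eqref{key} holds for $X$ on the whole of $[0,T]$, with $M$ a continuous local martingale.

\subsection{Negative moments}
Put $U^*=\sup_{t\le T}U(X(t))$.

\begin{Thm}\label{Thm_neg}
Let Assumption~\ref{Ass_1} hold with $p_*>0$. Then $\bE[(U^*)^{p/2}]<\infty$ for every $p\in(0,p_*)$. In particular,
\[
\bE\Big[\sup_{t\le T}\ip{\alpha}{X(t)}^{-p}\Big]<\infty,\qquad\alpha\in R_+.
\]
Moreover, $\bE[e^{\lambda A(T)}]<\infty$ for some $\lambda>0$.
\end{Thm}

\begin{proof}
Fix $p\in(0,p_*)$ and let $Z=\exp(pM-p^2\langle M\rangle/2)$. By \eqref{key},
\[
\exp\big(p\Lambda(X(t))+p(p_*-p)A(t)\big)\le C\exp\big(pM(t)-p^2A(t)\big)\le CZ(t).
\]
Multiplying $1+\sum_\alpha|\alpha|/\ip{\alpha}{x}$ by $\prod_\beta\ip{\beta}{x}$ gives a polynomial of degree $N$. Hence $(1+U(x))^{1/2}\le C(1+|x|)^Ne^{\Lambda(x)}$ on $\bW$, and
\[
\sup_{t\le T}\Big\{\big(1+U(X(t))\big)^{p/2}e^{p(p_*-p)A(t)}\Big\}
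\le C\sup_{t\le T}(1+|X(t)|)^{Np}\,\sup_{t\le T}Z(t).
\]
Since $Z$ is a nonnegative supermartingale with $Z(0)=1$, we have $\bP(\sup Z\ge y)\le1/y$. So $\sup Z$ has finite moments of every order $a\in(0,1)$. By \eqref{mom} and H\"older's inequality, the same is true of the right-hand side. Both factors inside the braces are at least $1$, and $ap$ can be any number in $(0,p_*)$. Both assertions follow.
\end{proof}

\section{Stability of $\theta$-schemes with monotone drift}\label{Sec_3}

Let $D\subset\bR^d$ be open, let $\xi\in D$, and let $g:[0,T]\times D\to\bR^d$ be measurable. Consider a continuous adapted $D$-valued process
\[
V(t)=\xi+\int_0^t\sigma(s,V(s))\rd B(s)+\int_0^tb(s,V(s))\rd s+\int_0^tG(s)\rd s,
\]
where $G$ is progressively measurable with integrable paths. In this section we assume only the following.

\begin{Ass}\label{Ass_2}
\begin{enumerate}[label=(\roman*)]
\item $\ip{x-y}{g(t,x)-g(t,y)}\le0$ for all $t\in[0,T]$ and $x,y\in D$.
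\item There is a constant $L$ such that, almost surely, for $\phi\in\{b,\sigma\}$, $s,t\in[0,T]$ and $y\in D$,
\[
|\phi(s,V(s))-\phi(t,y)|\le L\big(|t-s|^{1/2}+|V(s)-y|\big).
\]
\end{enumerate}
\end{Ass}

Let $h=T/n$, $t_\ell=\ell h$ and $\theta\in[0,1/2]$. A \emph{$\theta$-scheme} is a sequence $(Y_\ell)_{\ell=0}^n$ of $D$-valued random variables such that $Y_\ell$ is $\sF_{t_\ell}$-measurable, $Y_0=\xi$, and
\begin{equation}\label{scheme}
\begin{split}
Y_{\ell+1}&=Y_\ell+\sigma(t_\ell,Y_\ell)\big(B(t_{\ell+1})-B(t_\ell)\big)+hb(t_\ell,Y_\ell)\\
&\quad+\theta hg(t_\ell,Y_\ell)+(1-\theta)hg(t_{\ell+1},Y_{\ell+1}).
\end{split}
\end{equation}
Let $w\in\bR^d$ satisfy $D+w\subset D$. The local errors of the translated process $V+w$ are
\[
\rho_\ell=\int_{t_\ell}^{t_{\ell+1}}\big\{G(s)-\theta g(t_\ell,V(t_\ell)+w)-(1-\theta)g(t_{\ell+1},V(t_{\ell+1})+w)\big\}\rd s,\qquad0\le\ell<n.
\]

\begin{Thm}\label{Thm_stab}
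Let Assumption~\ref{Ass_2} hold, let $q\ge2$, and put
\[
\delta=\sqrt h+|w|+h|g(0,\xi+w)-g(0,\xi)|+\max_{\ell<n}\sup_{s\in[t_\ell,t_{\ell+1}]}\|V(s)-V(t_\ell)\|_q.
\]
There is a constant $C$, depending only on $q,T,L,d,r$, such that every $\theta$-scheme satisfies
\[
\Big\|\max_{\ell\le n}|V(t_\ell)-Y_\ell|\Big\|_q\le C\Big(\delta+\Big\|\sum_{\ell<n}|\rho_\ell|\Big\|_q\Big).
\]
\end{Thm}

\begin{Rem}
Take $w=0$, $q=2$ and $G=g(\cdot,V)$. If $\delta\le C\sqrt h$ and $\bE[|\rho_\ell|^2]\le Ch^3$ for all $\ell$, then Minkowski's inequality bounds the right-hand side by $C\sqrt h$. This is Theorem 3.2 of \cite{DNT}.
\end{Rem}

\begin{proof}[Proof of Theorem~\ref{Thm_stab}]
We may assume that the right-hand side is finite. Set
\begin{align*}
e_\ell&=V(t_\ell)+w-Y_\ell,&u_\ell&=h\{g(t_\ell,V(t_\ell)+w)-g(t_\ell,Y_\ell)\},\\
z_\ell&=e_\ell-(1-\theta)u_\ell,&z'_\ell&=e_\ell+\theta u_\ell.
\end{align*}
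Since $\ip{e_\ell}{u_\ell}\le0$ and $\theta\le1-\theta$, we have $|z_\ell|^2\ge|e_\ell|^2+\theta^2|u_\ell|^2\ge|z'_\ell|^2$. Thus both $|e_\ell|$ and $|z'_\ell|$ are at most $|z_\ell|$. Subtracting \eqref{scheme} from the equation for $V$ gives
\begin{equation}\label{rec}
z_{\ell+1}=z'_\ell+m_\ell+a_\ell+\rho_\ell,\qquad|z_0|\le\delta,
\end{equation}
where
\[
m_\ell=\int_{t_\ell}^{t_{\ell+1}}\{\sigma(s,V(s))-\sigma(t_\ell,Y_\ell)\}\rd B(s),\qquad
a_\ell=\int_{t_\ell}^{t_{\ell+1}}\{b(s,V(s))-b(t_\ell,Y_\ell)\}\rd s.
\]
By Assumption~\ref{Ass_2}(ii), both integrands have $L^q$ norm at most $L(\delta+\|z_\ell\|_q)$. So BDG and Minkowski's inequality give
\begin{equation}\label{ma}
\|m_\ell\|_q\le C\sqrt h\,(\delta+\|z_\ell\|_q),\qquad\|a_\ell\|_q\le Ch\,(\delta+\|z_\ell\|_q).
\end{equation}
In particular, every $z_\ell$ lies in $L^q$, by induction.

Put $S_j=\max_{\ell\le j}|z_\ell|$, $\Gamma_j=(\sum_{\ell<j}|m_\ell|^2)^{1/2}$ and $P_j=\sum_{\ell<j}|a_\ell+\rho_\ell|$. Square \eqref{rec}, use $|z'_\ell|\le|z_\ell|$, and sum over $\ell$. This gives
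\[
S_j^2\le\delta^2+2\max_{i\le j}\Big|\sum_{\ell<i}\ip{z'_\ell}{m_\ell}\Big|+2S_jP_j+2\Gamma_j^2+2P_j^2.
\]
As $z'_\ell$ is $\sF_{t_\ell}$-measurable, the sum over $\ell<i$ is a martingale in $i$. Its quadratic variation up to $j$ is at most $S_j^2\Gamma_j^2$. Taking $L^{q/2}$ norms and using BDG and Cauchy--Schwarz, we obtain
\[
\|S_j\|_q^2\le\delta^2+C\|S_j\|_q\big(\|\Gamma_j\|_q+\|P_j\|_q\big)+2\|\Gamma_j\|_q^2+2\|P_j\|_q^2.
\]
By Young's inequality, $\|S_j\|_q^2\le C(\delta^2+\|\Gamma_j\|_q^2+\|P_j\|_q^2)$. Now $\|\Gamma_j\|_q^2\le\sum_{\ell<j}\|m_\ell\|_q^2$ and $\|\sum_{\ell<j}|a_\ell|\|_q^2\le n\sum_{\ell<j}\|a_\ell\|_q^2$. Hence \eqref{ma} yields
\[
\|S_j\|_q^2\le C\delta^2+C\Big\|\sum_{\ell<n}|\rho_\ell|\Big\|_q^2+Ch\sum_{\ell<j}\|S_\ell\|_q^2.
\]
The discrete Gronwall inequality finishes the proof, because $|V(t_\ell)-Y_\ell|\le|w|+S_n$.
\end{proof}

\section{Approximation of the particle system}\label{Sec_4}

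From now on Assumption~\ref{Ass_1} is in force. As in \cite{DNT}, we also suppose that
\begin{equation}\label{holder}
|b(t,x)-b(s,x)|+|\sigma(t,x)-\sigma(s,x)|+|k(t,\alpha)-k(s,\alpha)|\le C|t-s|^{1/2}
\end{equation}
for $s,t\in[0,T]$, $x\in\bW$ and $\alpha\in R_+$.

\subsection{The $\theta$-Euler--Maruyama scheme and its truncation}
Let $D_0=\bW$, and let $D_\varepsilon=\bR^d$ for $\varepsilon>0$. For $\varepsilon\ge0$, define
\[
f_\varepsilon(t,x)=\sum_\alpha\frac{k(t,\alpha)}{\varepsilon\vee\ip{\alpha}{x}}\,\alpha,\qquad x\in D_\varepsilon.
\]
The function $u\mapsto1/(\varepsilon\vee u)$ is nonincreasing. So $f_\varepsilon$ satisfies Assumption~\ref{Ass_2}(i), and a primitive $\psi_\varepsilon$ of this function is concave. We take $\psi_0=\log$.

For $a>0$ and $x\in\bR^d$, the solutions $y\in D_\varepsilon$ of $y=x+af_\varepsilon(t,y)$ are the critical points of
\[
y\mapsto\tfrac12|y-x|^2-a\sum_\alpha k(t,\alpha)\psi_\varepsilon(\ip{\alpha}{y}).
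\]
This function is strictly convex. It tends to $+\infty$ at infinity, and also at $\partial\bW$ if $\varepsilon=0$. There is therefore exactly one solution, and by monotonicity it is a $1$-Lipschitz function of $x$.

Consequently \eqref{scheme} with $g=f_\varepsilon$ defines a unique $\theta$-scheme $(Y_\ell)=(Y_\ell^{n,\theta,\varepsilon})$ in $D_\varepsilon$. For $\varepsilon=0$ it is the $\theta$-Euler--Maruyama scheme of \cite{DNT}. Their truncated scheme is the case where $\varepsilon$ is a fixed positive multiple of $\sqrt h$.

\begin{Thm}\label{Thm_main}
Suppose that $p_*>0$, and let $q\ge2$ and $c\ge1$. There is a constant $C$ such that, for all $n\ge1$, $\theta\in[0,1/2]$ and $\varepsilon\in[0,c\sqrt h\,]$,
\[
\bE\Big[\max_{\ell\le n}\big|X(t_\ell)-Y_\ell^{n,\theta,\varepsilon}\big|^q\Big]^{1/q}\le\frac C{\sqrt n}.
\]
\end{Thm}

\begin{proof}
Choose a positive multiple $v$ of $\xi$ with $\ip{\alpha}{v}\ge c$ for all $\alpha\in R_+$, and put $w=\sqrt h\,v$. Then $D_\varepsilon+w\subset D_\varepsilon$ and
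\[
\ip{\alpha}{X(t)+w}\ge c\sqrt h\ge\varepsilon\vee\sqrt h.
\]
In particular, $f_\varepsilon(t,X(t)+w)=f(t,X(t)+w)$.

We apply Theorem~\ref{Thm_stab} with $V=X$, $G=f(\cdot,X)$ and $g=f_\varepsilon$. Assumption~\ref{Ass_2}(ii) follows from \eqref{holder} at the point $X(s)\in\bW$ and from the Lipschitz conditions. The denominators in $f_\varepsilon(0,\xi)$ and $f_\varepsilon(0,\xi+w)$ are at least $\ip{\alpha}{\xi}$, so \eqref{mom} gives $\delta\le C\sqrt h$. It remains to prove that $\|\sum_\ell|\rho_\ell|\|_q\le C\sqrt h$.

For $s\in[t_\ell,t_{\ell+1})$, let
\[
H(s)=1+h^{-1/2}\big(|X(s)-X(t_\ell)|+|X(s)-X(t_{\ell+1})|\big).
\]
By \eqref{mom}, each moment of $H(s)$ is bounded uniformly in $s$ and $n$. Take $t\in\{t_\ell,t_{\ell+1}\}$, and write $x=\ip{\alpha}{X(s)}$ and $y=\ip{\alpha}{X(t)+w}$. Then $y\ge\sqrt h$ and $|x-y|\le C\sqrt h\,H(s)$, so
\[
\Big|\frac1x-\frac1y\Big|=\frac{|x-y|}{x^2}\cdot\frac xy
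\le\frac{|x-y|}{x^2}\Big(1+\frac{|x-y|}{\sqrt h}\Big)\le C\sqrt h\,\frac{H(s)^2}{x^2}.
\]
Also $|k(s,\alpha)-k(t,\alpha)|/x\le C\sqrt h\,(1+x^{-2})$ by \eqref{holder}. Summing over $\alpha$, we find
\[
|f(s,X(s))-f(t,X(t)+w)|\le C\sqrt h\,H(s)^2\big(1+U(X(s))\big).
\]
Let $\kappa=p_*/(8q)$. Integrating in $s$ and using Young's inequality in the form $aa'\le a^{1+1/\kappa}+(a')^{1+\kappa}$, we get
\[
\sum_{\ell<n}|\rho_\ell|\le C\sqrt h\,\Big\{\int_0^TH(s)^{2+2/\kappa}\rd s+(1+U^*)^\kappa\int_0^T\big(1+U(X(s))\big)\rd s\Big\}.
\]
The first term in the braces is bounded in $L^q$, uniformly in $n$. For the second, $(1+U^*)^\kappa\in L^{2q}$ by Theorem~\ref{Thm_neg} with $p=p_*/2$. The function $k$ is continuous and positive, hence bounded below, so $\int_0^TU(X(s))\rd s\le CA(T)$. This also lies in $L^{2q}$, again by Theorem~\ref{Thm_neg}. The Cauchy--Schwarz inequality completes the proof.
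\end{proof}

\subsection{The probability of leaving the chamber}

\begin{Thm}\label{Thm_exit}
Suppose that $p_*>0$, and let $\gamma\in(0,p_*/2)$ and $c\ge1$. There is a constant $C$ such that, for all $n\ge1$, $\theta\in[0,1/2]$ and $\varepsilon\in(0,c\sqrt h\,]$,
\[
\bP\big(Y_\ell^{n,\theta,\varepsilon}\in\bW\text{ for all }\ell\le n\big)\ge1-Cn^{-\gamma}.
\]
\end{Thm}

\begin{proof}
Let $E=\max_\ell|X(t_\ell)-Y_\ell|$. If $\ip{\alpha}{Y_\ell}\le0$ for some $\alpha$ and $\ell$, then $\ip{\alpha}{X(t_\ell)}\le|\alpha|E$, and so $E^2U^*\ge1$. Choose $a>1$ with $a\gamma<p_*/2$, and let $a'$ be the conjugate exponent. By Markov's and H\"older's inequalities and Theorems~\ref{Thm_neg} and~\ref{Thm_main},
\[
\bP(E^2U^*\ge1)\le\|E^{2\gamma}\|_{a'}\,\|(U^*)^\gamma\|_a\le Cn^{-\gamma}.\qedhere
\]
\end{proof}

\end{document}
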